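\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\CM}{\mathcal C(M)}
\newcommand{\HM}{\mathcal H(M)}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[The simplex of invariant measures of typical maps]{The simplex of invariant measures of typical continuous maps on manifolds}
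\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to affine homeomorphism, the set of invariant measures of a typical continuous map or homeomorphism of a compact connected manifold, together with its ergodic and pseudo-physical measures. Exactly three simplexes occur, and which one occurs depends only on the dimension and on invertibility. For maps in dimension one and homeomorphisms of surfaces, every chain class is uniquely ergodic or carries the Poulsen simplex. In higher dimensions, the chain classes of a single typical map realize all metrizable Choquet simplexes.
\end{abstract}

\maketitle

\section{Introduction}

This article classifies the sets of invariant measures of typical continuous maps and homeomorphisms. Throughout, $M$ is a compact connected $C^1$ manifold of dimension $m\ge1$, possibly with boundary. The ergodic theory of typical maps goes back to Abdenur and Andersson \cite{AA}; for their topological dynamics see \cite{AHK,KMOP,O,Y}.

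Write $\CM$ and $\HM$ for the spaces of continuous self-maps and of homeomorphisms of $M$, with the $C^0$ topology. A property is \emph{typical} if it holds on a dense $G_\delta$ set. Let $\cM_f$ be the set of $f$-invariant Borel probability measures, and let $\cE_f$, $\Per_f$ and $\cO_f$ be its subsets of ergodic, periodic and pseudo-physical measures. For a chain recurrence class $C$, let $\cM_f(C)$ be the set of invariant measures supported in $C$. The main theorem of Catsigeras and Troubetzkoy \cite{CT1} says that a typical $f$ in $\CM$ or in $\HM$ satisfies
\begin{equation}\label{eq-CT}
\overline{\cE_f}=\overline{\Per_f}=\cO_f .
\end{equation}
Tian \cite{T} showed that this set is also the union of the sets $\cM_f(C)$. Later work found, for typical maps, ergodic measures of infinite entropy \cite{CT2} and chain classes with shadowing and positive entropy \cite{K}. These results do not tell us what space the set in \eqref{eq-CT} is, how it lies in $\cM_f$, or whether the answers depend on $f$ and $M$. Our main theorem settles these points. Put
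$$\kappa=\min\{m,2\}\ \text{ for }\CM,\qquad \kappa=\min\{m-1,2\}\ \text{ for }\HM .$$

\begin{theorem}\label{main}
There are three metrizable Choquet simplexes $\bS_0,\bS_1,\bS_2$, no two of them affinely homeomorphic, with the following property. For every $M$ and for typical $f$ in $\CM$ (resp.\ $\HM$), there is an affine homeomorphism $\Phi:\cM_f\to\bS_\kappa$, and
$$\Phi(\cE_f)=\ext\bS_\kappa,\qquad \Phi(\cO_f)=\Phi(\overline{\Per_f})=\overline{\ext\bS_\kappa}.$$
\end{theorem}

For example, a typical map of the interval and a typical homeomorphism of any surface have the same triple $(\cM_f,\cO_f,\cE_f)$. We do not claim that this identification preserves entropy or the set $\Per_f$ itself.

What distinguishes the three simplexes? Can a pseudo-physical measure be approximated by ergodic measures of its own chain class? The next theorem answers both questions. Limits of compact sets are taken in the Hausdorff metric.

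\begin{theorem}\label{main2}
Let $f$ be typical in $\CM$ (resp.\ $\HM$). If $\kappa=0$, then $\cO_f=\cE_f=\Per_f$ is a Cantor set. Otherwise the connected components of $\cO_f$ are the simplexes $\cM_f(C)$, and the following holds.
\begin{enumerate}
\item If $\kappa=1$, all but countably many classes are uniquely ergodic. The simplexes of the other classes are Poulsen simplexes, their diameters tend to zero, and $\{\mu\}$ is a limit of them for every $\mu\in\cO_f$.
\item If $\kappa=2$, every nonempty compact convex subset of $\cO_f$ is a limit of infinite-dimensional simplexes $\cM_f(C)$. Moreover, for every metrizable Choquet simplex $S$ and every $\mu\in\cO_f$, the set $\{\mu\}$ is a limit of simplexes $\cM_f(C)$ affinely homeomorphic to $S$.
\end{enumerate}
\end{theorem}

Thus the answer to the second question is yes when $\kappa=1$ and no when $\kappa=2$. The case $\kappa=0$ is classical and is included for completeness. In the $C^1$ topology, Bonatti and Shinohara \cite{BS} found aperiodic classes that are not uniquely ergodic, for typical elements of certain open sets of three-dimensional diffeomorphisms. By (2), in the $C^0$ topology every simplex appears, and there is no need to restrict to an open set of maps.

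Both theorems rest on two ingredients. Theorems \ref{thm-rich} and \ref{thm-sparse} show that the family of simplexes $\cM_f(C)$ typically has one of two approximation properties. Theorems \ref{thm-unique-sparse} and \ref{thm-unique-rich} show that each property determines the family. We use \eqref{eq-CT} as a known result.

Section \ref{sec2} fixes the notation and collects some preliminary lemmas. Section \ref{sec3} introduces combs, which produce chain classes with prescribed measures in a persistent way. The cases $\kappa=2$ and $\kappa=1$ are studied in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} contains the uniqueness theorems and completes the proofs.

\section{The set-up}\label{sec2}

Fix a Riemannian distance $\dist$ on $M$ and put $\rho(f,g)=\max_x\dist(fx,gx)$. The letter $\cX$ stands for $\CM$ or $\HM$. In both cases $\cX$ is a Baire space whose topology is induced by $\rho$.

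Every continuous map from a closed subset of $M$ into $M$ that is close to $f$ extends to an element of $\CM$ close to $f$, with bounds that do not depend on the subset. To see this, embed $M$ in a Euclidean space, extend the difference of the two maps by Tietze's theorem, and apply a neighborhood retraction.

\subsection{Measures and chain classes}
On signed measures we use the norm
$$\|\nu\|=\sup\Big\{\int\varphi\,d\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
It induces the weak$^*$ topology on the set $\cP(M)$ of probability measures, and $\|\delta_x-\delta_y\|\le\dist(x,y)$. Following \cite{CE}, $\mu$ is \emph{pseudo-physical} if, for each $\e>0$, the points $x$ for which $\frac1n\sum_{j<n}\delta_{f^jx}$ has a limit point within $\e$ of $\mu$ form a set of positive volume. This notion enters our proofs only through \eqref{eq-CT}.

A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_n$, $n\ge1$, with $\dist(fx_j,x_{j+1})<\delta$. The set $CR(f)$ consists of the points joined to themselves by $\delta$-chains for all $\delta$. Two such points are in the same \emph{class} if they are joined in both directions by $\delta$-chains for all $\delta$. The \emph{width} of a class $C$ is the diameter of $\cM_f(C)$. We use the following standard facts; see \cite{Ak} for the first three.

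\begin{itemize}
\item[(C1)] The set $CR(f)$ is compact, supports all invariant measures, and is upper semicontinuous in $f$. Each class $C$ is compact, $f(C)=C$, and $f|_C$ is chain transitive. Each $\omega$-limit set lies in a class.
\item[(C2)] The quotient space $Z_f$ of classes is compact, metrizable and totally disconnected.
\item[(C3)] If $T$ is compact and $f(T)\subset\inter T$, then sufficiently fine chains starting in $T$ stay in $T$. Hence the classes that meet $T$ lie in $f(T)$ and depend only on $f|_T$.
\item[(C4)] Let $E=f(E)$ be finite and $\e>0$. If $g$ is close enough to $f$, every class of $g$ in a small enough neighborhood of $E$ has width at most $\e$. Indeed, it follows one periodic orbit of $E$, and its measures give equal mass to the neighborhoods of the points of that orbit.
\end{itemize}

\subsection{Bundles of simplexes}
All Choquet simplexes below are nonempty and metrizable; see \cite{Al} for background. The sets $\cM_f$ and $\cM_f(C)$ are Choquet simplexes, and their extreme points are their ergodic measures. A \emph{Poulsen simplex} is a Choquet simplex with more than one point whose extreme points are dense. Any two Poulsen simplexes are affinely homeomorphic \cite{LOS}.

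Let $K$ be a compact convex subset of a locally convex space, and let $A(K)$ be the space of continuous affine functions on $K$. Restrictions of continuous affine functions of the ambient space are dense in $A(K)$, and $K$ is the state space of $A(K)$ \cite{Al}.

\begin{definition}
A \emph{bundle} is a nonempty compact subset of a normed space whose connected components are Choquet simplexes. A \emph{morphism} of bundles is a continuous map that is affine on each component. An \emph{isomorphism} is a bijective morphism.

A bundle $B$ is \emph{rich} if every nonempty compact convex subset of $B$ is a limit of infinite-dimensional components. It is \emph{sparse} if
\begin{itemize}
\item[(S1)] each component is a point or a Poulsen simplex;
\item[(S2)] for each $\e>0$, only finitely many components have diameter larger than $\e$;
\item[(S3)] for each $x\in B$, the set $\{x\}$ is a limit of components with more than one point.
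\end{itemize}
\end{definition}

Recall that a component of a compact metric space has a basis of clopen neighborhoods. Nonempty clopen subsets of a rich (resp.\ sparse) bundle are rich (resp.\ sparse).

Put $\cB_f=\bigcup_C\cM_f(C)$. This is the set of invariant measures whose image on $Z_f$ is a Dirac measure. So $\cB_f$ is compact, contains $\cE_f$, and maps continuously onto $Z_f$ with fibers $\cM_f(C)$. By (C2) it is a bundle whose components are these fibers.

\begin{proposition}\label{prop-extend}
Let $f$ and $g$ be continuous maps, possibly of different manifolds. Every isomorphism $\cB_f\to\cB_g$ extends to an affine homeomorphism $\cM_f\to\cM_g$.
\end{proposition}

\begin{proof}
Let $A(\cB_f)$ be the space of continuous functions on $\cB_f$ that are affine on components. Since $\cB_f$ contains the extreme points of $\cM_f$, restriction $A(\cM_f)\to A(\cB_f)$ is an isometric order embedding. We show that its range is dense, and therefore that it is onto.

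Let $a\in A(\cB_f)$ and $\e>0$. For each class $C$ there is a continuous function $\varphi_C$ on $M$ with $|a(\mu)-\int\varphi_C\,d\mu|<\e$ on $\cM_f(C)$. By compactness, the inequality persists for all classes in a clopen neighborhood of $C$ in $Z_f$. Refine these neighborhoods to a finite clopen partition of $Z_f$, and patch the corresponding functions $\varphi_C$. This gives a continuous $\varphi$ on $CR(f)$ with $|a(\mu)-\int\varphi\,d\mu|<\e$ on $\cB_f$.

An isomorphism $\cB_f\to\cB_g$ thus induces a unital order isomorphism $A(\cM_g)\to A(\cM_f)$. The dual map between the state spaces is the required extension.
\end{proof}

\subsection{Three technical lemmas}
Let $G_{k,n}$ be the directed graph with vertices $(i,t)$, $1\le i\le k$, $0\le t<n$, and edges
$$(i,t)\to(i,t+1)\quad(t<n-1),\qquad (i,n-1)\to(j,0)\quad(1\le j\le k).$$
Given points $z_a\in M$ indexed by its vertices, their \emph{loop measures} are $\nu_i=\frac1n\sum_t\delta_{z_{(i,t)}}$. The points form a \emph{$\delta$-bouquet} for $f$ if $\dist(fz_a,z_b)<\delta$ whenever $a\to b$. The first lemma is the usual concatenation argument of Sigmund \cite{Si}; compare \cite{LO,T}.

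\begin{lemma}\label{lem-bouquet}
Let $C$ be a class of $f$, let $\mu_1,\dots,\mu_k\in\cM_f(C)$, and let $\e,\delta>0$. There is a $\delta$-bouquet whose loop measures satisfy $\|\nu_i-\mu_i\|<\e$.
\end{lemma}

\begin{proof}
Fix $z\in C$. By compactness, all points of $C$ are joined to and from $z$ by $\delta$-chains of bounded length. Approximate $\mu_i$ by an arithmetic mean of finitely many ergodic measures on $C$, repetitions allowed. For each of them take an orbit segment of length $l$ of a generic point in $C$, and link these segments through $z$. For large $l$ this gives a $\delta$-chain from $z$ to $z$ whose empirical measure is within $\e$ of $\mu_i$. Finally, repeat the $k$ closed chains until they have a common length $n$.
\end{proof}

Given sets $P_a$ indexed by the vertices, an infinite path $a_0\to a_1\to\cdots$ is an \emph{itinerary} of $x$ under $g$ if $g^jx\in P_{a_j}$ for all $j\ge0$.

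\begin{lemma}\label{lem-itin}
Let $g\in\CM$, and let each $P_a$ be a compact subset of the closed $\e$-ball about $z_a$. Suppose that every infinite path of $G_{k,n}$ is an itinerary of some point. Then $g$ has a class $C$ meeting $\bigcup P_a$ such that:
\begin{enumerate}
\item for each $i$, some ergodic measure on $C$ is at distance at most $\e$ from $\nu_i$;
\item if $k\ge2$ and the $P_a$ are disjoint, then $\cM_g(C)$ is infinite-dimensional;
\item if every point of $C$ has an itinerary, then $\cM_g(C)$ is at Hausdorff distance at most $\e$ from $\conv\{\nu_1,\dots,\nu_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x$ with an itinerary in which every finite path occurs infinitely often, and let $C$ be the class containing $\omega(x)$. By compactness, every infinite path is an itinerary of a point of $\omega(x)$. For a periodic path $\gamma$, consider the points of $C$ that have a shift of $\gamma$ as an itinerary. They form a nonempty compact forward invariant set, which supports an ergodic measure. When $\gamma$ repeats the $i$-th loop, Birkhoff's theorem gives (1).

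Under the hypotheses of (2), infinitely many of these compact sets are pairwise disjoint, and (2) follows. Under the hypothesis of (3), Birkhoff's theorem puts every ergodic measure on $C$ in the closed $\e$-neighborhood of $\conv\{\nu_i\}$. Convexity and (1) then give (3).
\end{proof}

For an open set $\mathcal W$ in the space of nonempty compact subsets of $\cP(M)$, let $\mathcal U(\mathcal W)$ be the interior in $\cX$ of the set of maps $g$ having a class $C$ such that $\cM_g(C)$ is infinite-dimensional and belongs to $\mathcal W$. Call a compact set $Q\subset\cP(M)$ \emph{attainable} from $f$ if $f\in\overline{\mathcal U(\mathcal W)}$ for every open $\mathcal W\ni Q$.

\begin{lemma}\label{lem-baire}
For typical $f\in\cX$, every set attainable from $f$ is a limit of infinite-dimensional simplexes $\cM_f(C)$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ run through a countable base. A typical $f$ lies in none of the nowhere dense closed sets $\partial\,\mathcal U(\mathcal W)$. For such an $f$, if $Q\in\mathcal W$ is attainable, then $f\in\mathcal U(\mathcal W)$.
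\end{proof}

\section{Combs}\label{sec3}

A horseshoe gives a lower bound for the simplex of its class. To get an upper bound we must prevent chains from leaving the horseshoe and coming back. We do this by attaching the horseshoe to a trapping region that absorbs everything that leaves it.

\begin{definition}\label{def-comb}
A \emph{comb} for $g\in\CM$ over $G_{k,n}$ consists of a compact set $N\subset M$ and continuous functions $u_a:N\to[0,\infty)$, indexed by the vertices, with $u_au_b=0$ for $a\ne b$, such that:
\begin{itemize}
\item[(a)] $g(N)\subset\inter N$;
\item[(b)] if $x\in N$ and $u_b(gx)\ge1$, then $u_a(x)>1$ for some $a\to b$;
\item[(c)] for each edge $a\to b$ there is $t_{ab}\in(1,2)$ such that $u_a(x)=t_{ab}$ implies $u_b(gx)>2$;
\item[(d)] each \emph{tooth} $P_a=\{u_a\ge1\}$ contains a \emph{crossing}, that is, a path that starts in $\{u_a=1\}$ and ends in $\{u_a=2\}$.
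\end{itemize}
\end{definition}

\begin{proposition}\label{prop-comb}
A comb for $g$ is a comb for every map near $g$ in $\CM$. If $k\ge2$, then $g$ has a class $C\subset\bigcup P_a$ with $\cM_g(C)$ infinite-dimensional. If moreover each $P_a$ lies in the closed $\e$-ball about $z_a$, then $\cM_g(C)$ is at Hausdorff distance at most $\e$ from $\conv\{\nu_1,\dots,\nu_k\}$.
\end{proposition}

\begin{proof}
Conditions (a), (b) and (c) say that $g$ maps finitely many given compact sets into given open sets. This proves the first assertion.

Let $\alpha$ be a crossing of $P_a$, and let $a\to b$. At the initial point of $\alpha$ all the functions $u_c$ are at most $1$, so $u_b\circ g<1$ there by (b). By (c), $u_b\circ g>2$ at a later point of $\alpha$. Hence a subpath of $g\circ\alpha$ is a crossing of $P_b$. By induction and compactness, every infinite path is an itinerary. Let $C$ be the class given by Lemma \ref{lem-itin}. The teeth are disjoint, so it remains to show that every point of $C$ has an itinerary.

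Let $N_0=\{x\in N:u_a(x)\le1\text{ for all }a\}$. By (a) and (b), $g$ maps $N_0$ into the set
\begin{equation}\label{eq-U}
U=\{x\in\inter N:\ u_a(x)<1\text{ for all }a\},
\end{equation}
which is open, is contained in $N_0$, and misses the teeth. Since $C$ meets a tooth, (C3) gives $C\subset N$ and $C\cap N_0=\emptyset$. So $C$ lies in the teeth, and by (b) its orbits follow the edges of $G_{k,n}$.
\end{proof}

\section{In high dimension all convex sets are limits of classes}\label{sec4}

\begin{theorem}\label{thm-rich}
If $\kappa=2$, then $\cB_f$ is rich for typical $f\in\cX$.
\end{theorem}

We first deduce the theorem from the following perturbation lemma.

\begin{lemma}\label{lem-perturb}
Let $\kappa=2$, $f\in\cX$ and $\e>0$. There is $\delta>0$ such that, for every $\delta$-bouquet $(z_a)$ for $f$, some $g\in\cX$ with $\rho(f,g)<\e$ has a comb with each tooth $P_a$ in the $\e$-ball about $z_a$.
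\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-rich}]
Let $f\in\cX$, and let $Q\subset\cB_f$ be nonempty, compact and convex. Being connected, $Q$ lies in some $\cM_f(C)$. Choose $\mu_1,\dots,\mu_k$ that are $\e$-dense in $Q$, with $k\ge2$ and repetitions allowed. Apply Lemma \ref{lem-bouquet} with the $\delta$ of Lemma \ref{lem-perturb}, and let $g$ be the resulting perturbation. By Proposition \ref{prop-comb}, every map near $g$ has a class whose simplex is infinite-dimensional and within $3\e$ of $Q$. As $\e$ is arbitrary, $Q$ is attainable from $f$. Now apply Lemma \ref{lem-baire}.
\end{proof}

In the proof of the lemma we collapse a neighborhood of a graph by a limit of homeomorphisms, as Barge and Martin \cite{BM} do for an arc.

\begin{proof}[Proof of Lemma \ref{lem-perturb}]
Call a quantity \emph{small} if it has a bound that depends only on $M$, $f$ and $\delta$ and tends to $0$ with $\delta$. Triangulate $M$ as a piecewise linear (PL) manifold \cite{W} by a triangulation $\cT$ whose simplexes have diameter less than $\delta$. If $\cX=\CM$, let $L$ be the $1$-skeleton. If $\cX=\HM$, let $L$ be the union of the $1$-skeleton and $\partial M$.

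Two points of $L$ at small distance are joined in $L$ by a path of small diameter. Indeed, the closed simplexes that meet a short path between them form a connected subcomplex, and its intersection with $L$ is connected.

Let $Y$ be a subcomplex of $\cT$ or of a subdivision of $\cT$. Pass to the barycentric subdivision, and let $t_Y:M\to[0,1]$ be affine on simplexes, equal to $0$ at the vertices in $Y$ and to $1$ at the other vertices. Then $Y=\{t_Y=0\}$; put $Y^*=\{t_Y=1\}$. Every other point is uniquely written inside a simplex as $(1-t)y+ty^*$, with $y\in Y$, $y^*\in Y^*$ and $t=t_Y$. Replacing $t$ by $\theta(t)$, where $\theta$ is a nondecreasing surjection of $[0,1]$, defines a continuous \emph{radial map for $Y$}. It moves points by less than $\delta$. It is a homeomorphism if $\theta$ is injective, and in every case it is a uniform limit of homeomorphisms.

\smallskip
\noindent\emph{Step 1. If $\cX=\HM$, there is $f_1\in\HM$ with $\rho(f,f_1)$ small and $f_1(L)\cap L^*=\emptyset$.}

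Here $m\ge3$. The vertices of $L^*$ are barycenters of simplexes of dimension at least $2$. Hence $E=f^{-1}(L^*)$ is a compact subset of $M\setminus\partial M$ of dimension at most $m-2$. It suffices to find a homeomorphism $h$ with $\rho(h,\id)$ small and $h(L)\cap E=\emptyset$, and to put $f_1=f\circ h$.

If $m=3$, Moise's approximation theorem \cite{Mo} allows us to assume, after an arbitrarily small change, that $f$ is PL on $M\setminus\partial M$. Then $E$ is a polyhedron of dimension at most $1$, and general position provides $h$.

Let $m\ge4$. After an arbitrarily small change of $f$, no vertex of $\cT$ is in $E$. For each edge $e$ that meets $E$, thicken a subarc of $e$ containing $e\cap E$ in its interior to a PL $m$-ball $D_e\subset M\setminus\partial M$. We take these balls disjoint and of small diameter, with $D_e\cap L$ equal to that subarc and properly embedded in $D_e$. We use the following fact \cite[Chapter IV]{HW}:
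\begin{equation}\label{eq-sep}
\begin{gathered}
\text{a closed set of dimension at most $m-2$}\\
\text{does not separate a connected $m$-manifold.}
\end{gathered}
\end{equation}
It gives a properly embedded PL arc in $D_e\setminus E$ with the same endpoints as $D_e\cap L$. PL ball pairs of codimension at least $3$ are unknotted \cite{Z}. Therefore a homeomorphism of $D_e$ carries the old arc to the new one, and by coning it can be taken to be the identity on $\partial D_e$. These homeomorphisms define $h$.

\smallskip
\noindent\emph{Step 2. The teeth.}

For each vertex $a$ of $G_{k,n}$ choose an $m$-simplex of $\cT$ containing $z_a$, and a segment $J_a$ going from one of its vertices $v_a$ into its interior. Since $m\ge2$, we can make the sets $J_a\setminus\{v_a\}$ pairwise disjoint, and they miss $L$. Put $X=L\cup\bigcup J_a$. If $\cX=\HM$, take the segments so short that $f_1(X)\cap L^*=\emptyset$.

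Define $u_a:X\to[0,3]$ to be $0$ off $J_a$ and at $v_a$, and to map $J_a$ affinely onto $[0,3]$. The set $X$ is a subcomplex of a subdivision of $\cT$. Put $N=\{t_X\le1/2\}$, and let $r$ be a radial map for $X$ with $\theta=0$ on $[0,1/2]$. Then $r$ retracts $N$ onto $X$. Extend $u_a$ to $N$ by $u_a=u_a\circ r$. Condition (d) holds, and $P_a$ lies within $2\delta$ of $z_a$.

For the edges $a\to b$ choose pairwise distinct points $x_{ab}\in J_a$ and $y_{ab}\in J_b$ with $1<u_a(x_{ab})<2$ and $u_b(y_{ab})>2$. We will find $F\in\cX$, with $\rho(f,F)$ small, such that
\begin{equation}\label{eq-F}
\begin{gathered}
F(X)\subset\inter N,\qquad F(x_{ab})=y_{ab},\\
x\in X,\ u_b(Fx)\ge1\ \Longrightarrow\ u_a(x)>1\text{ for some }a\to b .
\end{gathered}
\end{equation}
Then $(N,(u_a))$ is a comb for $F\circ r$, with $t_{ab}=u_a(x_{ab})$. If $\cX=\CM$ we take $g=F\circ r$. If $\cX=\HM$, then $F\circ r$ is a uniform limit of homeomorphisms, and by Proposition \ref{prop-comb} we can take one of them as $g$.

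\smallskip
\noindent\emph{Step 3. Construction of $F$ in $\CM$.}

Send each vertex $v$ of $\cT$ to a vertex within $\delta$ of $f(v)$, and each edge to a path of small diameter in $L$. On $J_a$ let $F$ be constant, equal to $F(v_a)$, except on disjoint intervals about the points $x_{ab}$ that lie in $\{1<u_a<2\}$. On the interval about $x_{ab}$, let $F$ run in $L$ from $F(v_a)$ to $v_b$, then along $J_b$ to $F(x_{ab})=y_{ab}$, and then back. Since $\dist(fz_a,z_b)<\delta$, this path can be taken of small diameter. So $F|_X$ is at small distance from $f|_X$ and satisfies \eqref{eq-F}. Extend it to $M$ as at the beginning of Section \ref{sec2}.

\smallskip
\noindent\emph{Step 4. Construction of $F$ in $\HM$.}

Let $U$ be as in \eqref{eq-U}, and put
$$U_b=\{x\in\inter N:\ u_c(x)<1\text{ for all }c\ne b\}\supset U\cup J_b .$$
Choose $t_0\in(0,1)$ with $\{t_L<t_0\}\subset U$. Since $f_1(X)$ misses $L^*$, there is a radial homeomorphism $s$ for $L$ such that $F_0=s\circ f_1$ maps $X$ into $\{t_L<t_0\}$.

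Let $a\to b$. We can go from $F_0(x_{ab})$ to $L$ along a radial segment, then in $L$ to $v_b$, and then along $J_b$ to $y_{ab}$, by a path of small diameter in $U_b$. Take a thin connected open neighborhood of this path and remove $\partial M$ from it. We obtain a connected open set $W_{ab}\subset U_b\setminus\partial M$ of small diameter that contains $F_0(x_{ab})$ and $y_{ab}$.

The points $F_0(x_{ab})$ and $y_{ab}$, over all edges, are pairwise distinct. The compact set $R_a=F_0(X\cap\{u_a\le1\})$ contains neither $F_0(x_{ab})$ nor $y_{ab}$, and $R_a\setminus\partial M$ has dimension at most $1\le m-2$. By \eqref{eq-sep} we can choose, one edge after another, an arc in $W_{ab}$ from $F_0(x_{ab})$ to $y_{ab}$ that avoids $R_a$, the arcs already chosen, and the endpoints belonging to the other edges.

Surround these arcs by pairwise disjoint connected open sets $V_{ab}\subset W_{ab}\setminus R_a$. In each $V_{ab}$ take a compactly supported homeomorphism sending $F_0(x_{ab})$ to $y_{ab}$. Let $h$ be their composition, and put $F=h\circ F_0$. Then $\rho(f,F)$ is small and the first line of \eqref{eq-F} holds. Suppose that $x\in X$ and $u_b(Fx)\ge1$. Since $F_0(x)\in U$, this point is moved by $h$, so $F_0(x)$ and $F(x)$ lie in some $V_{ac}$. From $V_{ac}\subset U_c$ we get $c=b$, and from $V_{ac}\cap R_a=\emptyset$ we get $u_a(x)>1$. This proves \eqref{eq-F} and the lemma.
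\end{proof}

\section{In low dimension most classes are uniquely ergodic}\label{sec5}

\begin{theorem}\label{thm-sparse}
If $\kappa=1$, then $\cB_f$ is sparse for typical $f\in\cX$.
\end{theorem}

Call $f$ \emph{$\e$-good} if only finitely many classes have width larger than $\e$ and, for each class $C$, every measure in $\cM_f(C)$ is at distance at most $\e$ from an ergodic measure on $C$. Lemmas \ref{lem-dim1} and \ref{lem-surface} below show that a typical $f$ is $\e$-good for all $\e>0$. We prove the theorem assuming these lemmas. The insertion of a horseshoe at a periodic orbit follows Yano \cite{Y}.

\begin{proof}[Proof of Theorem \ref{thm-sparse}]
For typical $f$ the two lemmas give (S1), (S2) and $\cB_f=\overline{\cE_f}$. By \eqref{eq-CT}, $\Per_f$ is dense in $\cB_f$. By Lemma \ref{lem-baire}, (S3) follows once we show that $\{\nu\}$ is attainable for each $\nu\in\Per_f$. Let $\nu$ be supported on the orbit of a point $p$ of least period $n$.

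Fix a continuous $\phi:\R\to[-3,3]$ with $\phi=0$ on $[-1,1]$, $\phi(\pm4/3)=3$ and $\phi(\pm5/3)=-3$. Let $D=[-4,4]^m$. Put $H=\phi$ if $m=1$, and
$$H(x,y)=(\phi(x)+y/8,\ \pm x/2)\quad\text{if }m=2 .$$
In the second case $H$ is a homeomorphism of the plane, whose orientation depends on the sign. In both cases $D$ and the functions $\max\{x,0\}$, $\max\{-x,0\}$ form a comb for $H$ over $G_{2,1}$.

We claim that there is $g\in\cX$ arbitrarily close to $f$ with $g^n=H$ on a copy of $D$, where the sets $g^j(D)$, $0\le j<n$, are disjoint and arbitrarily close to the points $f^jp$. If $m=1$, prescribe $g$ on $n$ short intervals near these points and extend it.

If $m=2$, take a small open neighborhood $W$ of $p$ such that the sets $f^jW$, $0\le j<n$, are disjoint and $W\setminus\partial M$ is homeomorphic to $\R^2$. Choose coordinates on $W\setminus\partial M$ in which $D$ is so close to $p$ that $f^n(D)\subset W$. Choose the sign so that $H$ and $f^n|_D$ have the same orientation. By the Schoenflies and annulus theorems, some homeomorphism $h$ with compact support in $W\setminus\partial M$ satisfies $h\circ f^n=H$ on $D$. Take $g=h\circ f$. This proves the claim.

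Let $\tilde g$ be near $g$. By Proposition \ref{prop-comb}, $\tilde g^n$ has a class $C_0\subset D$ with an infinite-dimensional simplex. It lies in a class $C$ of $\tilde g$. Since $\tilde g^n(D)\subset\inter D$, sufficiently fine chains starting in $D$ return to $D$ every $n$ steps. Hence $C$ lies in the disjoint union of the sets $\tilde g^j(D)$, $0\le j<n$. Every measure in $\cM_{\tilde g}(C)$ gives mass $1/n$ to each of them, so $\cM_{\tilde g}(C)$ is close to $\{\nu\}$. Averaging over $n$ iterates embeds $\cM_{\tilde g^n}(C_0)$ affinely in $\cM_{\tilde g}(C)$, which is therefore infinite-dimensional. Thus $\{\nu\}$ is attainable.
\end{proof}

\subsection{Maps of the interval and of the circle}
The first half of the next proof is in the spirit of Blokh's spectral decomposition \cite{Bl}.

\begin{lemma}\label{lem-dim1}
If $m=1$, a typical $f\in\CM$ is $\e$-good for all $\e>0$.
\end{lemma}

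\begin{proof}
We first prove the finiteness condition, which holds for every $f$. Let $|M|$ be the length of $M$, and let $C$ have width larger than $\e$. The set $A_\delta$ of endpoints of $\delta$-chains starting in $C$ is open, forward invariant, and contains $C$. A finite number $q$ of its components meet $C$, and by (C1) $f$ permutes them cyclically. Every measure in $\cM_f(C)$ gives each of them mass $1/q$. So the width of $C$ is at most $|M|/q$, and $q\le|M|/\e$.

Let $I(C)$ be a limit, along a sequence $\delta\to0$, of the closure of the union of these components. It contains $C$ and has at most $2|M|/\e$ boundary points. It lies in $\overline{A_\delta}\subset A_{2\delta}$ for every $\delta$. Consequently, if $I(C)$ meets $C'$ and $I(C')$ meets $C$, then $C=C'$.

Suppose that $C_1,C_2,\dots$ are distinct classes of width larger than $\e$. After passing to a subsequence, $C_j$ converges to a compact set $E=f(E)$, and the boundaries of the sets $I(C_j)$ accumulate only on a finite set. By (C4), $E$ is infinite. So there is an open interval $J$ that, for all large $j$, meets $C_j$ and misses the boundary of $I(C_j)$. Then $J\subset I(C_j)$ for all large $j$, and these classes coincide. This is a contradiction.

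A typical $f\in\CM$ has the shadowing property \cite{KMOP}: for each $\eta>0$ there is $\delta>0$ such that every infinite $\delta$-chain stays within $\eta$ of some orbit. Assume this. Let $C$ have width $w>0$, and let $\mu_1,\mu_2,\mu_3\in\cM_f(C)$ with $\|\mu_1-\mu_2\|=w$ and $\mu_3$ arbitrary. By the finiteness condition, for all sufficiently small $\eta<w/8$, no other class of width larger than $w/2$ has a measure within $2\eta$ of $\mu_3$.

Apply Lemma \ref{lem-bouquet} with $\eta$ and $\delta$, and then Lemma \ref{lem-itin} to the closed $\eta$-balls about the points $z_a$. We obtain a class with an ergodic measure within $2\eta$ of each $\mu_i$. Its width exceeds $w/2$, so it is $C$. Hence the ergodic measures on $C$ are dense in $\cM_f(C)$.
\end{proof}

\subsection{Homeomorphisms of surfaces}
We use the following results about a closed surface with a compatible smooth structure.
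\begin{itemize}
\item The diffeomorphisms satisfying Axiom A and strong transversality are dense in $\HM$ \cite{Mu,Sh}. The classes of such a diffeomorphism $f_0$ are its finitely many basic sets.
\item For such an $f_0$ and $\eta>0$, every homeomorphism $g$ near $f_0$ admits a continuous $h:M\to M$ with $h\circ g=f_0\circ h$ and $\rho(h,\id)<\eta$ \cite{N}. For small $\eta$, $h$ is homotopic to the identity and hence onto.
\item Periodic measures are dense among the invariant measures of a basic set \cite{Si}.
\end{itemize}
Odani \cite{O} combined the first two results to obtain typical shadowing. Semiconjugacies are used to locate chain classes, in a different setting, by Potrie \cite{P}.

\begin{lemma}\label{lem-surface}
If $m=2$ and $\e>0$, the $\e$-good homeomorphisms contain an open dense subset of $\HM$.
\end{lemma}

\begin{proof}
Assume first that $\partial M=\emptyset$, and let $f_0$ be as above. We show that every $g$ near $f_0$ is $\e$-good.

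Each infinite basic set $\Lambda$ has one-dimensional stable and unstable manifolds. Fix a periodic point $p\in\Lambda$. By the Hartman--Grobman theorem there is a topological chart centered at $p$ in which an iterate $f_0^l$ is $(x,y)\mapsto(2x,y/2)$ on $[-1,1]^2$. Choose a small $\eta<\e/3$ such that, in each of these finitely many charts, moving a point of $[-1,1]^2$ a distance less than $\eta$ keeps it in the chart and changes its coordinates by less than $1/4$. Let $g$ and $h$ be as above. Note that $\|h_*\mu-\mu\|\le\eta$ for all $\mu\in\cP(M)$.

For a class $C$ of $g$, the set $h(C)$ is invariant and chain transitive for $f_0$, so it lies in a basic set $\Lambda$. If it is finite, it is a periodic orbit, and $C$ has width at most $2\eta$. Suppose that it is infinite.

\smallskip
\noindent\emph{Claim. For every $\delta>0$ there are a path $\alpha$ in the $\delta$-neighborhood of $C$ and $j\ge1$ such that $f_0^j\circ h\circ\alpha$ joins $\{x=-1\}$ to $\{x=1\}$ inside $[-1,1]\times[-1/4,1/4]$.}
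\smallskip

Local stable manifolds shrink under iteration, so finitely many of them cannot cover the infinite invariant set $h(C)$. By compactness there is $c\in C$ such that finitely many of them cannot cover $h(C\cap D)$ for any neighborhood $D$ of $c$. In a small box $R$ about $h(c)$, the local stable manifolds of the points of $\Lambda$ near $h(c)$ are graphs that cross $R$. They vary continuously, and any two are equal or disjoint.

Take a disc $D$ about $c$, of diameter less than $\delta$, with $h(D)$ close to the center of $R$. Three points of $h(C\cap D)$ lie on different graphs, and the middle graph separates the other two points in $R$. The stable manifold of the orbit of $p$ meets $\Lambda$ in a dense set. So these two points are also separated by a graph $\sigma$ contained in that stable manifold. Choose $i\ge1$ with $f_0^i(\sigma)\subset\{0\}\times(-1,1)$.

Join preimages of the two points by a path in $D$. It has subpaths whose images under $h$ stay arbitrarily close to $\sigma$ and have endpoints on opposite sides of $\sigma$. For a suitable such subpath, the image under $f_0^i\circ h$ lies in $(-1,1)^2$ and joins $\{x<0\}$ to $\{x>0\}$. For large $q$ it therefore contains a path that crosses the strip $\{|x|\le2^{-q}\}$ from side to side. Applying $f_0^{lq}$ proves the claim.

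Since $h\circ g^j=f_0^j\circ h$, the path $g^j\circ\alpha$ joins $\{x<-3/4\}$ to $\{x>3/4\}$ inside $\{|y|<1/2\}$. Let $C'$ be any class such that $h(C')$ is an infinite subset of $\Lambda$. The claim for the inverse maps gives a path $\alpha'$ in the $\delta$-neighborhood of $C'$ and $j'\ge1$ such that $g^{-j'}\circ\alpha'$ joins $\{y<-3/4\}$ to $\{y>3/4\}$ inside $\{|x|<1/2\}$. These two planar paths intersect. Hence a $\delta$-chain goes from $C$ to $C'$. This holds for all $\delta$, and also with $C$ and $C'$ exchanged, so $C=C'$.

Thus each basic set accounts for at most one class of width larger than $2\eta$. Moreover, such a class $C$ satisfies $h(C)=\Lambda$. Indeed, take $x$ such that $h(x)\in\Lambda$ has $\omega$-limit set $\Lambda$; the class containing $\omega(x)$ is mapped onto $\Lambda$, so it is $C$. For $\mu\in\cM_g(C)$, choose a periodic measure on $\Lambda$ within $\eta$ of $h_*\mu$. Since $h:C\to\Lambda$ is a factor map, this measure lifts to an ergodic measure on $C$, which is within $3\eta$ of $\mu$. So $g$ is $\e$-good.

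Now let $\partial M\ne\emptyset$ and $f\in\HM$. Morse--Smale maps are dense in dimension one, so after a small perturbation the set $E=CR(f|_{\partial M})$ is finite. Attach an exterior collar $\partial M\times[0,1]$ along $\partial M\times\{0\}$, and extend $f$ by $(x,t)\mapsto(fx,t^2)$. Identify the enlarged surface with $M$ by a homeomorphism close to the map that collapses the collar. After this second small perturbation, there is a compact $T\subset M\setminus\partial M$ with $f(T)\subset\inter T$ such that $CR(f)\setminus T$ is a copy of $E$. By (C1), (C3) and (C4), for every $g$ near $f$ the classes not contained in $T$ have width at most $\e$.

We use the deformation theorem of Edwards and Kirby \cite{EK} in the following form. If $K\subset M\setminus\partial M$ is compact, an embedding of a fixed neighborhood of $K$ that is close enough to the inclusion agrees on $K$ with a homeomorphism close to the identity and supported in $M\setminus\partial M$.

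Let $\hat f$ be the double of $f$, on the double of $M$ with the doubled distance. The closed case used only that the distance induces the topology. So there is $f_0$ arbitrarily close to $\hat f$ with a neighborhood of $\e$-good homeomorphisms. Fix a compact neighborhood $T'\subset M\setminus\partial M$ of $T$. The deformation theorem, applied to $\hat f^{-1}\circ f_0$, gives $g_0\in\HM$ close to $f$ with $g_0=f_0$ on $T'$. If $g$ is close enough to $g_0$, the same theorem, applied to $g_0^{-1}\circ g$, shows that $g$ agrees on $T$ with an $\e$-good homeomorphism of the double. By (C3) the two maps have the same classes in $T$. Hence $g$ is $\e$-good.
\end{proof}

\section{Sparse bundles and rich bundles are unique}\label{sec6}

\subsection{Sparse bundles}
The proof below matches null sequences of clopen sets, in the manner of Knaster and Reichbach \cite{KR}.

\begin{theorem}\label{thm-unique-sparse}
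Any two sparse bundles $B$ and $B'$ are isomorphic.
\end{theorem}

\begin{proof}
For a nonempty clopen set $V$, let $d(V)$ be the largest diameter of a component of $V$. It is attained by (S2) and positive by (S3). We start with the pair $(B,B')$. At stage $n\ge1$ we treat each current pair $(V,V')$ of nonempty clopen sets as follows.

Choose components $K\subset V$ and $K'\subset V'$ of largest diameter. By (S1) and \cite{LOS} there is an affine homeomorphism $\phi:K\to K'$. By (S3), every point of $K$ is a limit of points of $V\setminus K$. Take clopen sets $V=U_0\supsetneq U_1\supsetneq\cdots$ with intersection $K$. Partition each $U_i\setminus U_{i+1}$ into finitely many nonempty clopen sets of diameter at most $d(U_i\setminus U_{i+1})+1/(n+i)$. This gives a partition $V_1,V_2,\dots$ of $V\setminus K$. The diameters of the $V_j$ are at most $d(V)+1/n$, and they tend to $0$ by (S2). Their distances to $K$ also tend to $0$.

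Let $x_j\in K$ be a point nearest to $V_j$. Every point of $K$ is a cluster point of $(x_j)$. Construct $V'_j$ and $x'_j$ in the same way. Both $(\phi x_j)$ and $(x'_j)$ cluster at every point of $K'$, so there is a permutation $\beta$ of the indices with
\begin{equation}\label{eq-match}
\|\phi(x_j)-x'_{\beta(j)}\|\to0 .
\end{equation}
To build $\beta$, take at step $i$ the first unused index of one sequence, alternating between the two, and match it with an unused index of the other whose point is within $1/i$. Define $\Phi=\phi$ on $K$, and pass the pairs $(V_j,V'_{\beta(j)})$ to stage $n+1$.

At every stage, on each side, a component of largest diameter among all the unmatched ones becomes matched. By (S2), the diameters of the sets in the current pairs therefore tend to $0$ uniformly. A point that is never matched lies in a nested sequence of these sets. Send it to the unique point in the intersection of their partners.

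The construction is symmetric, so $\Phi$ is a bijection, and it is affine on components. It is continuous at the points that are never matched because the diameters tend to $0$. It is continuous at the points of a matched component by \eqref{eq-match}.
\end{proof}

\subsection{Rich bundles}
Richness is a convex analogue of the density conditions that characterize the Lelek fan \cite{BO,Ch} and the Fra\"iss\'e fence \cite{BC}. The proof is an approximate back-and-forth argument, of the kind used for the Poulsen simplex in \cite{LOS,KK}.

\begin{theorem}\label{thm-unique-rich}
Any two rich bundles are isomorphic.
\end{theorem}

Below, $\Delta$ denotes a finite-dimensional simplex. We need two results about a Choquet simplex $K$.

First, $K$ is an inverse limit of finite-dimensional simplexes under affine surjections \cite{LL}. So it has continuous affine surjections onto such simplexes with arbitrarily small fibers.

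Second, Lazar's selection theorem \cite{La} says the following. If a lower semicontinuous set-valued map from $K$ to a Euclidean space has nonempty closed values and convex graph, then every continuous affine selection on a closed face extends to one on $K$. Let $\ell:K\to\Delta$ be continuous and affine. Apply the theorem to the map $x\mapsto\{y\in\Delta:|y-\ell x|\le\eta\}$ and to the face spanned by finitely many extreme points. We obtain:
\begin{itemize}
\item[(L)] If $x_1,\dots,x_q$ are distinct extreme points of $K$, and $e_i\in\Delta$ satisfy $|e_i-\ell x_i|\le\eta$, then there is a continuous affine $\lambda:K\to\Delta$ with $\lambda x_i=e_i$ and $|\lambda-\ell|\le\eta$.
\end{itemize}

A \emph{finite bundle} is a finite disjoint union of simplexes in a Euclidean space. A morphism $p$ from a bundle $B$ to a finite bundle $\Sigma$ is \emph{full} if each component of $\Sigma$ is the image of a single component of $B$. Lifting the vertices to that component, we then get a morphism $\sigma:\Sigma\to B$ with $p\sigma=\id$. We call it a \emph{section}.

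\begin{lemma}\label{lem-small}
Let $B$ be a bundle.
\begin{enumerate}
\item Every continuous affine map $\lambda$ from a component $K$ to $\Delta$ extends to a morphism $B\to\Delta$.
\item For each $\e>0$ there is a full morphism from $B$ to a finite bundle whose fibers have diameter less than $\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tilde\lambda:B\to\Delta$ be a continuous extension. There are continuous affine maps $\lambda_j$ from the ambient space to the affine hull of $\Delta$ that send $K$ into the relative interior of $\Delta$ and satisfy $|\lambda_j-\lambda|<1/j$ on $K$. Choose decreasing clopen sets $V_j$ with intersection $K$ such that $\lambda_j(V_j)\subset\Delta$ and $|\lambda_j-\tilde\lambda|<1/j$ on $V_j$. The map that is constant off $V_1$, equals $\lambda_j$ on $V_j\setminus V_{j+1}$, and equals $\lambda$ on $K$ is a morphism.

(2) For each component $K$ take a continuous affine surjection $K\to\Delta_K$ with fibers of diameter less than $\e$, and extend it to a morphism $p_K$ by (1). By compactness, the restriction of $p_K$ to some clopen neighborhood $V_K$ of $K$ still has fibers of diameter less than $\e$. Take a finite subcover $V_{K_1},\dots,V_{K_q}$ with the $K_i$ distinct. There is a clopen partition $W_1,\dots,W_q$ of $B$ with $K_i\subset W_i\subset V_{K_i}$: first give the $K_i$ disjoint clopen neighborhoods, and then distribute the rest. The maps $p_{K_i}|_{W_i}$ define a full morphism to the disjoint union of the $\Delta_{K_i}$.
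\end{proof}

\begin{lemma}\label{lem-key}
Let $B$ be rich, let $\iota:\Delta\to B$ be affine, and let $\e>0$. Infinitely many components $K$ admit a continuous affine surjection $\lambda:K\to\Delta$ with $\|\iota\lambda x-x\|<\e$ for all $x\in K$.
\end{lemma}

\begin{proof}
Take an infinite-dimensional component close to $\iota(\Delta)$, and move the images of the vertices to nearby affinely independent points of it. This changes $\iota$ arbitrarily little, so we may assume that $\iota$ is injective. By the Hahn--Banach theorem there is a continuous affine map $\ell$ from the ambient space to the affine hull of $\Delta$ with $\ell\iota=\id$.

Choose infinite-dimensional components $K_j\to\iota(\Delta)$. None of them equals $\iota(\Delta)$, so we can take them distinct. We have $\ell(K_j)\to\Delta$. Compose $\ell$ with homotheties centered at the barycenter of $\Delta$, with suitable ratios tending to $1$. This gives continuous affine maps $\ell_j:K_j\to\Delta$ such that
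$$\ell_j(K_j)\to\Delta,\qquad \max_{x\in K_j}\|\iota\ell_jx-x\|\to0 .$$
Each barycentric coordinate of $\ell_j$ attains its maximum at an extreme point of $K_j$, and these maxima tend to $1$. So for large $j$ these extreme points are distinct, and their images converge to the vertices of $\Delta$. By (L) there are continuous affine maps $\lambda_j:K_j\to\Delta$ whose images contain all the vertices, with $\max|\lambda_j-\ell_j|\to0$. For all large $j$ they have the required properties.
\end{proof}

A \emph{matching} of bundles $B$ and $B'$ is a pair of full morphisms $p:B\to\Sigma$ and $p':B'\to\Sigma$ to the same finite bundle. Its \emph{relation} is the compact set $\{(x,x'):px=p'x'\}$, which projects onto both $B$ and $B'$.

\begin{lemma}\label{lem-step}
Let $B'$ be rich, let $W\subset B\times B'$ be an open set containing the relation of a matching $(p,p')$, and let $\e>0$. There is a matching $(p_1,p'_1)$ whose relation lies in $W$ and such that the fibers of $p_1$ have diameter less than $\e$.
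\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $|px-p'x'|<2\eta$ implies $(x,x')\in W$. By Lemma \ref{lem-small} there is a full morphism $p_1:B\to\Sigma_1$ whose fibers have diameter less than $\e$ and are so small that $p$ varies by less than $\eta$ on each. Let $\sigma,\sigma',\sigma_1$ be sections of $p,p',p_1$, and put $q=p\sigma_1:\Sigma_1\to\Sigma$. Then $|qp_1-p|<\eta$. It suffices to find a full morphism $p'_1:B'\to\Sigma_1$ with
\begin{equation}\label{eq-lift}
|qp'_1-p'|<\eta .
\end{equation}

The morphism $p_1\sigma p'$ satisfies \eqref{eq-lift}, because $p\sigma p'=p'$. We modify it to make it full. For each component $\Delta$ of $\Sigma_1$ apply Lemma \ref{lem-key} to $\iota=\sigma'q|_\Delta$. Since $p'\iota=q$ and $p'$ is uniformly continuous, we get pairwise distinct components $K_\Delta$ of $B'$ and continuous affine surjections $\lambda_\Delta:K_\Delta\to\Delta$ with $|q\lambda_\Delta-p'|<\eta$ on $K_\Delta$. Extend each $\lambda_\Delta$ by Lemma \ref{lem-small}. The inequalities persist on pairwise disjoint clopen neighborhoods $V_\Delta$ of the $K_\Delta$. Let $p'_1=\lambda_\Delta$ on $V_\Delta$, and $p'_1=p_1\sigma p'$ elsewhere.
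\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique-rich}]
Let $B$ and $B'$ be rich. Start with the matching over a point and with $W_0=B\times B'$. Apply Lemma \ref{lem-step} repeatedly, exchanging the roles of $B$ and $B'$ each time. We get matchings $(p_n,p'_n)$ with relations $R_n$, and open sets $W_n$ with
$$R_n\subset W_n\subset\overline{W_n}\subset W_{n-1}.$$
Taking the fibers small and $W_n$ close to $R_n$, we can arrange the following. For odd $n$, two points of $\overline{W_n}$ with the same second coordinate have first coordinates within $1/n$. For even $n$, the same holds with the coordinates exchanged. The compact set $\bigcap\overline{W_n}$ projects onto both factors, so it is the graph of a homeomorphism $\Phi:B\to B'$.

Let $x,y$ lie in one component of $B$, and let $t\in[0,1]$. Since $p'_n$ is full, there are points $x'_n,y'_n$ in one component of $B'$ with $(x,x'_n),(y,y'_n)\in R_n$. Then
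$$\big(tx+(1-t)y,\ tx'_n+(1-t)y'_n\big)\in R_n .$$
All limit points of these three sequences of pairs lie in the graph of $\Phi$. Hence $\Phi(tx+(1-t)y)=t\Phi x+(1-t)\Phi y$.
\end{proof}

Uniqueness has the following consequence.

\begin{proposition}\label{prop-universal}
Let $B$ be rich, let $x\in B$, and let $S$ be a Choquet simplex. Then $\{x\}$ is a limit of components affinely homeomorphic to $S$.
\end{proposition}

\begin{proof}
Embed $S$ affinely in $\ell^2$, and let $(s_i)$ be a dense sequence in $S$. By Lemmas \ref{lem-key} and \ref{lem-small}, $B$ has a full morphism onto a simplex with $n$ vertices. Hence there is a morphism $\psi_n:B\to S$ that maps some component onto $\conv\{s_1,\dots,s_n\}$. Put
$$B_n=\{(\psi_ny,\ y/n,\ 1/n):y\in B\},\qquad B^*=\big(S\times\{0\}\times\{0\}\big)\cup\bigcup_{n\ge1}B_n .$$
Then $B^*$ is a bundle, the copy of $S$ is one of its components, and each $B_n$ is a clopen subset isomorphic to $B$.

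We check that $B^*$ is rich. Only compact convex subsets of the copy of $S$ need attention. Such a set is a limit of polytopes $Q$ with vertices among the $s_i$. For large $n$ we have $Q=\psi_n(Q_n)$ for some polytope $Q_n\subset B$, and the copies of $Q_n$ in $B_n$ converge to $Q\times\{0\}\times\{0\}$. Each of these copies is a limit of infinite-dimensional components of $B_n$. So $B^*$ is rich.

By Theorem \ref{thm-unique-rich}, every rich bundle has a component affinely homeomorphic to $S$. Every open neighborhood of $x$ in $B$ contains a component, and hence a nonempty clopen set. This clopen set is rich, which finishes the proof.
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}
Let $\kappa\ge1$, and let $f$ be typical. By Theorems \ref{thm-sparse} and \ref{thm-rich}, $\cB_f$ is sparse if $\kappa=1$ and rich if $\kappa=2$. In both cases each point of $\cB_f$ is a limit of components, and each component contains an ergodic measure. Thus $\cB_f=\overline{\cE_f}$, and \eqref{eq-CT} gives $\cB_f=\cO_f$, which recovers the identity of \cite{T}. Assertions (1) and (2) of Theorem \ref{main2} now follow from the definitions and Proposition \ref{prop-universal}. By Theorems \ref{thm-unique-sparse} and \ref{thm-unique-rich} and Proposition \ref{prop-extend}, the simplex $\cM_f$ depends only on $\kappa$, up to affine homeomorphism. Call it $\bS_\kappa$.

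Let $\kappa=0$, so that $f$ is a typical homeomorphism of the interval or the circle. By \eqref{eq-CT} it has a periodic point. Hence some iterate $f^q$ preserves orientation and has a fixed point, and all recurrent points lie in $E=\operatorname{Fix}(f^q)$. So $\cM_f$ is the simplex of probability measures on the orbit space $E/f$, and $\cO_f=\cE_f=\Per_f$ is homeomorphic to $E/f$.

The homeomorphisms for which a given iterate is the identity on a given interval form a closed nowhere dense set. So $E$, and hence $E/f$, is typically totally disconnected. Near a point of period $n$, an arbitrarily small perturbation makes the graph of $f^{2n}$ cross the diagonal three times. This creates, persistently, two distinct periodic measures near the original one. The argument of Lemma \ref{lem-baire} then shows that $\Per_f$ typically has no isolated point. Thus $E/f$ is a Cantor set, and we take for $\bS_0$ the simplex of probability measures on the Cantor set.

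An affine homeomorphism preserves the set of extreme points and its closure. With \eqref{eq-CT}, this gives the two formulas of Theorem \ref{main}. Finally, all components of $\overline{\ext\bS_0}$ are points. The components of $\overline{\ext\bS_1}$ are points and Poulsen simplexes, and the latter occur. Some component of $\overline{\ext\bS_2}$ is a nondegenerate segment. Hence no two of the three simplexes are affinely homeomorphic.
\end{proof}

\end{document}
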